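\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{plain}[theorem]{}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cotors}{\mathrm{cotors}}

\begin{document}
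\title[Extensions of Integral Motives]{Extensions of Integral Motives
over Finite Fields: Duality and Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Milne and Ramachandran that express
special values of zeta functions through $\Ext$ groups of effective motives
over a finite field. One explicit complex handles all primes, including the
characteristic $p$. The proof shows that one of the two formulas lacks a power
of $p$, which we determine.
\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction}

Milne and Ramachandran (2004; cited as MR\footnote{Statements and numbering are
those of the version dated May 22, 2002, arXiv:math/0204065.}) construct an
abelian category $\cM^{+}(\FF_q;\Z)$ of effective motives with integer
coefficients by gluing isomotives to lattices in their realizations. Their main
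theorem, proved under the Tate conjecture, gives the leading term of
$\zeta(X^{\vee}\otimes Y,s)$ at $s=0$. It has two forms, one for the $\Ext$
groups in this category (MR, 10.1) and one for the Weil $\Ext$ groups (MR,
10.5). We prove both, under the same hypotheses and for all effective motives
$X$ and $Y$, with torsion allowed. The first reads
\begin{equation}
\lim_{s\to0}\frac{q^{\chi(X,Y)}\,\zeta(X^{\vee}\otimes Y,s)}
{(1-q^{-s})^{\rho(X,Y)}}
=\pm\frac{[\Ext^1(X,Y)]\cdot D(X,Y)\cdot\delta(X,Y)}
{[\Hom(X,Y)_{\tors}]\cdot[\Ext^2(X,Y)_{\cotors}]} \label{main}
\end{equation}
(Theorem \ref{global}), where $\rho(X,Y)$ is the rank of $\Hom(X,Y)$ and
$D(X,Y)$ is the discriminant of the trace pairing. The second says that the same
limit is $\pm(z(f)\cdot[\Ext^2(X,Y)_0])^{-1}$ for a canonical map
$f\colon\Hom(X,Y)\to\Ext^1(X,Y)_0$ (Theorem \ref{weil}).

Each of these statements corrects the one in MR. In MR, 10.5, the exponent $-1$
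is omitted; this is a misprint, as the proof there shows. In MR, 10.1, the factor
$\delta(X,Y)$ is absent, and without it the formula is false, already when $X$
and $Y$ are both the Lefschetz motive over $\FF_p$ (Example \ref{counter}). This
factor is a power of $p$. It is the index, modulo torsion, of $\Hom(Y,X')$ in
$\Hom(Y,X)$, where $X'$ is the Frobenius twist of $X$. Thus the original formula
holds exactly when $\delta(X,Y)=1$, and it is proved here in all those cases.

The proof has three steps. First, the $\Ext$s of the realizations are computed by
the map $u\mapsto Fu-uF$ from linear to semilinear maps. The transpose of this
map is a map of the same kind, and this gives a duality theorem, from which the
discriminant comes (\S1). Second, a Mayer--Vietoris sequence compares these
groups with the $\Ext$s of motives, and equally with the Weil $\Ext$s (\S3).
Third, the zeta value is a determinant of the same map (\S4).

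In MR, the local formula at $p$ is checked case by case on generators of a
Grothendieck group, which are found from the structure theory of modules over a
skew polynomial ring. The argument there also needs several spectral sequences,
resolutions of motives by torsion-free motives, and the theorem of Manin on
isocrystals. We use none of these. Later $p$-adic formulas (Milne and
Ramachandran 2013; Mondal 2025; see also Hyslop 2024 and Zhang 2026, \S5) are set
in other categories, such as those of complexes over the Raynaud ring or of
$F$-gauges, and do not concern the $\Ext$s in $\cM^{+}(\FF_q;\Z)$.

We take from MR the definitions, the hypotheses, and the plan of comparing
motives with their realizations through finite objects, but none of the results.
The remaining tools are classical. The calculus of $z(f)$ is that of Tate (1966,
\S5), and index computations close to the one in \S4 occur in Bloch and Kato
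1990, \S4, and Kato 2019, \S5. The resolution (\ref{res}) is standard (McConnell
and Robson 1987, 7.5). The twist in our duality theorem is familiar for skew
polynomial algebras over a field (Liu, Wang, and Wu 2014). The Mayer--Vietoris
sequence is a form of the arithmetic square. The prototype of (\ref{main}) is the
formula of Milne (1968) for abelian varieties. We do not discuss the Tannakian
results of MR or the application to varieties (MR, 10.7).

\subsection*{Notations}

We fix $q=p^a$ and an algebraic closure $\FF$ of $\FF_q$. The letter $l$ stands
for any prime and $\ell$ for a prime other than $p$. For $l=p$, let $\Lambda$ be
the ring of Witt vectors $W(\FF_q)$ and $\sigma$ its Frobenius automorphism. For
$l\neq p$, let $\Lambda=\Z_l$ and $\sigma=1$. In both cases, put
\[
h=[\Lambda:\Z_l],\qquad B=\Lambda_{\Q},\qquad A=\Lambda[F,\sigma],\qquad \pi=F^h,
\]
where $F\lambda=\sigma(\lambda)F$ in $A$. The ring $A$ is finite over its central
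subring $\Z_l[\pi]$, and hence is noetherian. We write $\Tr$ for traces over
$\Z_l$ or $\Q_l$, and $\tr$ for traces over $B$.

The order of a finite group $G$ is $[G]$. For an abelian group $G$, we denote by
$G_{\tors}$ the torsion subgroup, by $G(l)$ its $l$-primary part, and by
$G_{\cotors}$ the quotient of $G$ by its largest divisible subgroup. When a
homomorphism $f\colon G\to G'$ has finite kernel and cokernel, we put
$z(f)=[\Ker f]/[\Coker f]$. This number is multiplicative for composites and for
maps of short exact sequences. If $G$ and $G'$ are finitely generated
$\Z_l$-modules, then $z(f)$ is defined exactly when $f_{\Q}$ is bijective, and
\begin{equation}
z(f)=\frac{[G_{\tors}]}{[G'_{\tors}]}\cdot|\det f|_l . \label{zdet}
\end{equation}
Here $|l|_l=l^{-1}$. Determinants and discriminants are taken with respect to
bases modulo torsion.

In an abelian category, $\Ext^i$ is the Yoneda group, which is also a group of
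morphisms in the derived category (Verdier 1996, III 3.2).

\section{The Realizations}

\subsection*{A complex that computes the Exts}

Let $\cR_l$ be the category of $A$-modules $M$, finitely generated over
$\Lambda$, such that $F$ is bijective on $M$ (if $l\neq p$) or on $M_{\Q}$ (if
$l=p$). Thus $\cR_p$ is the category of $F$-crystals over $\FF_q$, and
$\cR_{\ell}$ is that of $\ell$-adic Galois modules, with $F$ the geometric
Frobenius element. For $M,N$ in $\cR_l$, we put
\[
E^i(M,N)=\Ext^i_A(M,N),
\]
computed in the category of \emph{all} $A$-modules.

Let $M'$ be the group $M$ with the same $F$, but with $\lambda\in\Lambda$ acting
as $\sigma^{-1}(\lambda)$. It lies in $\cR_l$, it is isomorphic to $M$ as a
$\Lambda$-module, and $F\colon M'\to M$ is $A$-linear. Let $H_i(M,N)$ be the
group of $\sigma^i$-linear maps $M\to N$, so that
$H_i(M',N)=H_{i+1}(M,N)$ and $H_i(M,N')=H_{i-1}(M,N)$. Define
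\[
d\colon H_i(M,N)\to H_{i+1}(M,N),\qquad du=Fu-uF.
\]

Choose a free $\Lambda$-module $P^0$ of finite rank mapping onto $M$, lift $F$ to
a $\sigma$-linear endomorphism of $P^0$, and let $P^{-1}$ be the kernel of
$P^0\to M$. Then $P=(P^{-1}\to P^0)$ is a resolution of $M$ by $A$-modules that
are free of finite rank over $\Lambda$. Choose $Q\to N$ in the same way. Write
$H_i(P,Q)$ for the Hom complex of $\sigma^i$-linear maps, and let
\[
C(P,Q)=\operatorname{Cone}\bigl(d\colon H_0(P,Q)\to H_1(P,Q)\bigr)[-1].
\]

\begin{lemma}\label{complex}
The cohomology groups of $C(P,Q)$ are the groups $E^i=E^i(M,N)$. They vanish for
$i>2$, and there is an exact sequence
\begin{multline}
0\to E^0\to H_0(M,N)\xrightarrow{d}H_1(M,N)\xrightarrow{\partial}E^1\\
\to\Ext^1_{\Lambda}(M,N)\to\Ext^1_{\Lambda}(M',N)\to E^2\to0, \label{seven}
\end{multline}
in which $\partial w$ is the class of $N\oplus M$ with $F(n,m)=(Fn+wm,Fm)$. In
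particular, $E^2$ is finite, and it is zero when $M$ is torsion-free.
\end{lemma}

\begin{proof}
For every $A$-module $M$, the sequence
\begin{equation}
0\to A\otimes_{\Lambda}M'\to A\otimes_{\Lambda}M\to M\to0 \label{res}
\end{equation}
with first map $x\otimes m\mapsto xF\otimes m-x\otimes Fm$ is exact. Indeed,
$A\otimes_{\Lambda}M=\bigoplus_{n\geq0}F^n\otimes M$; the term of highest degree
shows that the first map is injective, and its image is complementary to
$1\otimes M$. Applying this to the terms of $P$, we see that the cone of
$A\otimes_{\Lambda}P'\to A\otimes_{\Lambda}P$ is a free resolution of the
$A$-module $M$. Its Hom complex into $Q$ is $C(P,Q)$, which proves the first
assertion. The cohomology groups of $H_0(P,Q)$ and $H_1(P,Q)$ are
$\Ext^*_{\Lambda}(M,N)$ and $\Ext^*_{\Lambda}(M',N)$, and (\ref{seven}) is the
cohomology sequence of the cone. With the appropriate choice of sign, $\partial w$
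is the push-out of (\ref{res}) by $w$, which is the extension described.
\end{proof}

\subsection*{Duality}

\begin{proposition}\label{duality}
There is a pairing
\[
\langle\ ,\ \rangle\colon E^1(M,N)\times\Hom_A(N,M')\to\Z_l,
\]
perfect modulo torsion, such that $\langle\partial w,v\rangle=\Tr(wv\mid N_{\Q})$.
\end{proposition}

\begin{proof}
Composition, followed by the alternating sum of the traces on the terms of $Q$,
is a pairing of complexes
\[
H_i(P,Q)\times H_{-i}(Q,P)\to\Z_l,\qquad(w,v)\mapsto\Tr(wv).
\]
It is perfect term by term. To see this, choose bases and write $w=S\sigma^i$ and
$v=\sigma^{-i}T$ with $S$ and $T$ matrices over $\Lambda$; the pairing becomes
$\pm\Tr_{\Lambda/\Z_l}\tr(ST)$, and $\Lambda$ is unramified over $\Z_l$. For $u$
in $H_0(P,Q)$ and $v$ in $H_{-1}(Q,P)$,
\[
\Tr(du\circ v)+\Tr(u\circ dv)=\Tr(Fuv-uvF)=0 .
\]
Hence the transpose of $d\colon H_0(P,Q)\to H_1(P,Q)$ is
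$-d\colon H_{-1}(Q,P)\to H_0(Q,P)$, that is, $-d\colon H_0(Q,P')\to H_1(Q,P')$.
The $\Z_l$-dual of $C(P,Q)$ is therefore $C(Q,P')[1]$. These are complexes of
free $\Z_l$-modules of finite rank, and so the universal coefficient theorem
shows that
\[
H^1(C(P,Q))=E^1(M,N)\quad\text{and}\quad H^0(C(Q,P'))=\Hom_A(N,M')
\]
are dual modulo torsion. Up to a fixed sign, which we absorb in the pairing, the
value on $(\partial w,v)$ is the alternating trace of a lift of $wv$ to $Q$. This
equals $\Tr(wv\mid N_{\Q})$.
\end{proof}

\section{The Categories of Motives}

\subsection*{Effective motives}

\begin{plain}\label{hyp}
Let $\cM^{+}(\FF_q;\Q)$ be a category of effective isomotives as in MR, \S10, for
example, that of effective numerical motives when the Tate conjecture holds. We
use only the following standing assumptions on it.
\begin{itemize}
\item[(a)] It is a semisimple abelian $\Q$-category with finite-dimensional
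$\Hom$s.
\item[(b)] It has $\Q$-linear realization functors $\omega_l$ with values in
$(\cR_l)_{\Q}$, which are the components of an ad\`elic functor $\omega_f$. For
an endomorphism $\alpha$, the number $\tr(\alpha)=\tr(\omega_l(\alpha))$ is
rational and independent of $l$. Each object has a Frobenius endomorphism; it
commutes with all morphisms and is realized by $\pi$.
\item[(c)] (Tate conjecture.) For all $l$, the map
\[
\Hom(X_0,Y_0)\otimes\Q_l\to\Hom_A(\omega_l(X_0),\omega_l(Y_0))
\]
is bijective.
\item[(d)] The same holds over each $\FF_{q^n}$. Base change is compatible with
the realizations, and morphisms satisfy Galois descent.
\end{itemize}
Condition (d) is needed only for the Weil $\Ext$s.
\end{plain}

An \emph{effective motive} $X$ (MR, 5.1) consists of objects $X_l$ of $\cR_l$,
torsion-free for almost all $l$, an effective isomotive $X_0$, and an isomorphism
$x\colon(X_f)_{\Q}\to\omega_f(X_0)$, where $X_f=\prod_lX_l$. A morphism is a
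compatible pair $(\alpha_f,\alpha_0)$. The resulting category is
$\cM^{+}(\FF_q;\Z)$.

\begin{lemma}\label{basic}
\emph{(a)} The map $\Hom(X,Y)\to\Hom(X_0,Y_0)$ has finite kernel and torsion
cokernel.

\emph{(b)} The category $\cM^{+}(\FF_q;\Z)$ is abelian, and the functors
$X\mapsto X_l$ and $X\mapsto X_0$ are exact.

\emph{(c)} If $Z\to Y$ is an epimorphism, then every morphism $X\to Y$ has a
nonzero multiple that lifts to $Z$. The groups $\Ext^i(X,Y)$ are torsion for
$i>0$.
\end{lemma}

\begin{proof}
(a) As $X_f$ is finitely generated over $\hat{\Z}$, the kernel embeds in the
finite group $\Hom(X_f,(Y_f)_{\tors})$. For the same reason, any
$\beta\colon X_0\to Y_0$ has a multiple $m\beta$ that maps $X_f$ into $Y_f/\tors$.
If $n$ kills $(Y_f)_{\tors}$, then composing with $n\colon Y_f/\tors\to Y_f$
lifts $nm\beta$ to a morphism $X\to Y$.

(b) An additive functor on a semisimple category is exact. Thus $\omega_f$ is
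exact, and the kernel and cokernel of $\alpha\colon X\to Y$ can be formed
componentwise, provided that $\Coker(\alpha_l)$ is torsion-free for almost all
$l$. Choose $\beta\colon Y_0\to X_0$ with $\alpha_0\beta\alpha_0=\alpha_0$. For
almost all $l$, the modules $X_l$ and $Y_l$ are torsion-free and, by (a), $\beta$
maps $Y_l$ into $X_l$. Then $\alpha_l\beta$ is a projector of $Y_l$ onto the
image of $\alpha_l$.

(c) The first statement follows from (a), because $Z_0\to Y_0$ splits. It implies
that every short exact sequence has a torsion class, and every class in $\Ext^i$
with $i>0$ is a Yoneda product of such classes.
\end{proof}

The \emph{Frobenius twist} of $X$ is the effective motive $X'$ with components
$(X_l)'$ and $X_0$ and with the isomorphism $x\circ F$. The maps
$F\colon(X_l)'\to X_l$ and the identity map of $X_0$ define a morphism
$F\colon X'\to X$, which is an isomorphism at every $\ell\neq p$.

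\subsection*{Weil motives}

The category $\cM^{+}(\FF;\Z)$ is the direct limit of the categories
$\cM^{+}(\FF_{q^n};\Z)$, and so (\ref{basic}b,c) hold for it also. Let $\gamma$ be
the automorphism $x\mapsto x^q$ of $\FF$, and let $\Gamma_0\cong\Z$ be the group
it generates. An \emph{effective Weil motive} $X$ is an object $\bar X$ of
$\cM^{+}(\FF;\Z)$ with an action of $\Gamma_0$ covering its action on $\FF$, that
is, a descent datum subject to no continuity condition.\footnote{In MR, \S10, the
descent datum is also described as an endomorphism. At $p$ it has to be read
semilinearly, as here, for the motives over $\FF_q$ to form a full subcategory as
is asserted there.} These objects form an abelian category on which
$X\mapsto\bar X$ is exact. We write $\Ext^i(X,Y)_0$ for the $\Ext$s in it. By
descent, $\Hom(X,Y)_0=\Hom(\bar X,\bar Y)^{\Gamma_0}$ equals $\Hom(X,Y)$ when $X$
and $Y$ are motives over $\FF_q$.

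\begin{plain}\label{weilreal}
The functors $X\mapsto X_l$ extend to exact functors on effective Weil motives.
For $\ell\neq p$, let $X_{\ell}$ be the $\Z_{\ell}$-module underlying
$\bar X_{\ell}$, with $F=\gamma^{-1}$. For $l=p$, let $\bar W=W(\FF)$. Recall that
$M\mapsto\bar W\otimes_{\Lambda}M$ is an equivalence from the finitely generated
$\Lambda$-modules to the finitely generated $\bar W$-modules endowed with a
$\sigma^a$-linear bijection $\gamma$, and that taking fixed points is a
quasi-inverse. (For a module killed by $p$, the theorem of Lang 1956 gives a basis
of fixed vectors, and so $\gamma-1$ is surjective. The statement follows by
induction on the length and passage to the limit.) We put
$X_p=(\bar W\otimes\bar X_p)^{\Gamma_0}$.

An object of $\cM^{+}(\FF;\Z)$ killed by a power of $\ell$ is just a finite
$\Z_{\ell}$-module. One killed by a power of $p$ is just a $\bar W$-module of
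finite length with a $\sigma$-linear map $F$, because $\bar W/p^n\bar W$ is the
union of the rings $W(\FF_{q^m})/p^n$. Therefore $X\mapsto X_l$ is an equivalence
from the Weil motives killed by a power of $l$ to the finite objects of $\cR_l$.
\end{plain}

\section{A Mayer--Vietoris Sequence}

Fix $l$. Let $\cC$ be the category of effective motives or of effective Weil
motives, and let $\cT$ be the full subcategory of objects killed by a power of
$l$. We use only that $X\mapsto X_l$ is exact, that it identifies $\cT$ with the
category of finite objects of $\cR_l$, and that, for each $Z$ in $\cC$, the object
$l^nZ$ has no $l$-torsion when $n$ is large.

\begin{theorem}\label{mv}
For $X,Y$ in $\cC$, write $\Ext^i=\Ext^i_{\cC}(X,Y)$ and $E^i=E^i(X_l,Y_l)$. The
natural maps fit into an exact sequence
\[
\cdots\to\Ext^i\otimes\Z_l\to(\Ext^i\otimes\Q_l)\oplus E^i\to E^i_{\Q}
\to\Ext^{i+1}\otimes\Z_l\to\cdots.
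\]
\end{theorem}

\begin{lemma}\label{finite}
If $Y$ lies in $\cT$, then $\Ext^i_{\cC}(X,Y)\to E^i(X_l,Y_l)$ is bijective for
all $i$.
\end{lemma}

\begin{proof}
For $i=0$, both groups equal $\Hom(X/l^nX,Y)$, where $l^nY=0$. We claim that, for
$i>0$, each element of either group is killed by some monomorphism $Y\to Y_1$ in
$\cT$.

A class in $\Ext^i_{\cC}(X,Y)$ is killed by the first map $Y\to Z$ of an extension
representing it. For large $n$ we have $Y\cap l^nZ=0$, and we take $Y_1=Z/l^nZ$.

A class in $E^i(X_l,Y_l)$ is likewise killed by an embedding of $Y_l$ in an
$A$-module $Z$. We can take $Z$ to be finitely generated, because $X_l$ has a
resolution by finitely generated free $A$-modules. Let $I$ be the annihilator of
$Y_l$ in $\Z_l[\pi]$, an ideal of finite index. As $Z$ is finitely generated over
$\Z_l[\pi]$, the Artin--Rees lemma gives $Y_l\cap I^nZ=0$ for large $n$. The
$A$-module $Z/I^nZ$ is finite. When $l\neq p$, the ideal $I$ contains $F^m-1$ for
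some $m>0$, and so $F$ is bijective on $Z/I^nZ$. Thus $Z/I^nZ$ lies in $\cR_l$,
and it provides $Y_1$.

Write $G^i(Y)$ for either of the two groups. The kernel of $G^i(Y)\to G^i(Y_1)$
is the cokernel of $G^{i-1}(Y_1)\to G^{i-1}(Y_1/Y)$. By induction on $i$, the map
in the lemma is a bijection between the two kernels, whatever the choice of
$Y\to Y_1$. By the claim, it is then injective and surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mv}]
Let $K_n$ be the cone of $l^n\colon Y\to Y$. Its two cohomology objects lie in
$\cT$, and so Lemma \ref{finite} and the five lemma give
\[
\Ext^i_{\cC}(X,K_n)\cong\Ext^i_A(X_l,(K_n)_l).
\]
The triangles $Y\xrightarrow{l^n}Y\to K_n$ form a direct system, with transition
maps $1$ on the first term and $l$ on the second. Pass to the limit in their long
exact sequences, both in $\cC$ and for $A$-modules. The groups
$J^i=\varinjlim_n\Ext^i_{\cC}(X,K_n)$ are $l$-primary torsion, and so they are
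unchanged when we tensor the first sequence with $\Z_l$. We obtain a commutative
diagram with exact rows
\[
\begin{CD}
J^{i-1}@>>>\Ext^i\otimes\Z_l@>>>\Ext^i\otimes\Q_l@>>>J^i\\
@| @VVV @VVV @|\\
J^{i-1}@>>>E^i@>>>E^i_{\Q}@>>>J^i
\end{CD}
\]
continuing in both directions. The sequence in the theorem is the
Mayer--Vietoris sequence of this ladder.
\end{proof}

\section{Zeta Values: Local Case}

Let $M$ and $N$ be objects of $\cR_l$. Let $(a_i)$ and $(b_j)$ be the eigenvalues
of $\pi$ on the $B$-vector spaces $M_{\Q}$ and $N_{\Q}$, let $r(N)=\dim_BN_{\Q}$,
and let $\rho$ be the number of pairs $(i,j)$ with $a_i=b_j$. Put
\[
R(M,N)=\Bigl(\prod_ia_i\Bigr)^{r(N)}\prod_{a_i\neq b_j}\Bigl(1-\frac{b_j}{a_i}\Bigr).
\]
Fix $\theta\in\Lambda$ with $\Tr_{\Lambda/\Z_l}(\theta)=1$, and define
\[
f_l\colon E^0(M,N)\to E^1(M,N),\qquad f_l(u)=\partial(\theta uF).
\]
The following theorem takes the place of MR, 9.1.

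\begin{theorem}\label{local}
Assume that $\pi$ acts semisimply on $M_{\Q}$ and $N_{\Q}$.

\emph{(a)} The rank of $E^0(M,N)$ is $\rho$, the number $z(f_l)$ is defined, and
\[
z(f_l)\cdot[E^2(M,N)]=|R(M,N)|_l .
\]

\emph{(b)} The discriminant $\Delta$ of the pairing
\[
\Hom_A(M,N)\times\Hom_A(N,M')\to\Z_l,\qquad(u,v)\mapsto\tr(uFv),
\]
satisfies $|\Delta|_l=|\det f_l|_l$. In particular, it is not zero.
\end{theorem}

\begin{proof}
(a) Write $H_i=H_i(M,N)$ and $V=(H_0)_{\Q}$. Define $j\colon H_0\to H_1$ by
$j(u)=uF$, and $\varphi\colon V\to V$ by $\varphi(u)=FuF^{-1}$. Then
$d=j\circ(\varphi-1)$ on $V$.

\smallskip\noindent\textsc{Two determinants.}
Modulo torsion, $j$ is right multiplication by the matrix $\Phi$ of $F$ on $M$.
Its determinant over $\Lambda$ is $(\det\Phi)^{r(N)}$. The matrix of $\pi$ is
$\Phi\cdot\sigma\Phi\cdots\sigma^{h-1}\Phi$, and so the norm of $\det\Phi$ is
$\prod a_i$. Hence, over $\Z_l$,
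\begin{equation}
|\det j|_l=\Bigl|\prod a_i\Bigr|_l^{r(N)}. \label{detj}
\end{equation}
The map $\varphi^h\colon u\mapsto\pi u\pi^{-1}$ is $B$-linear and semisimple, with
eigenvalues $b_j/a_i$. Therefore the $\Q_l$-linear automorphism $\varphi$ is
semisimple, and $V=V^{\varphi}\oplus V_1$ with $V_1=(\varphi-1)V$. The space
$B\otimes_{\Q_l}V$ is a direct sum of $h$ twists of $V$, which $\varphi$ permutes
cyclically, and so
\[
\det\nolimits_{\Q_l}(1-t\varphi\mid V)=\det\nolimits_B(1-t^h\varphi^h\mid V)
=\prod_{i,j}\Bigl(1-t^h\frac{b_j}{a_i}\Bigr).
\]
On comparing leading terms at $t=1$, we find that $E^0_{\Q}=V^{\varphi}$ has
dimension $\rho$, and that
\begin{equation}
\det\nolimits_{\Q_l}(1-\varphi\mid V_1)
=h^{\rho}\prod_{a_i\neq b_j}\Bigl(1-\frac{b_j}{a_i}\Bigr). \label{detphi}
\end{equation}

\smallskip\noindent\textsc{The index.}
The map $f_l$ is the composite of
\[
g\colon\Ker d\to\Coker d,\qquad g(u)=j(\theta u)\bmod dH_0,
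\]
with the injection $\Coker d\to E^1$. The two groups $\Ext^1_{\Lambda}$ in
(\ref{seven}) are finite of the same order, and so the cokernel of this injection
has order $[E^2]$. We must therefore show that $z(g)=|R(M,N)|_l$.

Choose a free $\Z_l$-submodule $U$ of $H_0$ that spans $V_1$, and consider
\begin{align*}
\iota&\colon\Ker d\oplus U\to H_0,&\iota(u,y)&=u+y,\\
\alpha&\colon\Ker d\oplus U\to H_1,&\alpha(u,y)&=j(\theta u)+dy.
\end{align*}
Over $\Q_l$ we have $\alpha=j\beta\iota$, where the endomorphism $\beta$ of $V$
is $\theta$ on $V^{\varphi}$ and $\varphi-1$ on $V_1$. For $u\in V^{\varphi}$, the
elements $\varphi^i(\theta u)=\sigma^i(\theta)u$, $0\leq i<h$, are congruent
modulo $V_1$ and have sum $u$. Hence $\beta$ acts on $V/V_1$ as $1/h$. The
resulting factor $h^{-\rho}$ cancels the $h^{\rho}$ in (\ref{detphi}). As $H_0$
and $H_1$ have torsion subgroups of the same order, (\ref{zdet}) and (\ref{detj})
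show that $z(\alpha)$ is defined and that
\[
z(\alpha)/z(\iota)=|\det j\cdot\det\beta|_l=|R(M,N)|_l .
\]
On the other hand, $\alpha$ restricts to $d\colon U\to dH_0$ and induces $g$ on
the quotients. Both $d\colon U\to dH_0$ and $\iota$ are injective with cokernel
$H_0/(\Ker d+U)$. Thus $z(g)$ is defined and equals $z(\alpha)/z(\iota)$.

(b) The endomorphism $uFv$ of $N$ is $A$-linear, and so $\tr(uFv)$ is fixed by
$\sigma$. Hence
\[
\langle f_l(u),v\rangle=\Tr(\theta uFv)
=\Tr_{\Lambda/\Z_l}\bigl(\theta\cdot\tr(uFv)\bigr)=\tr(uFv).
\]
Now use that $\langle\ ,\ \rangle$ is perfect modulo torsion (\ref{duality}).
\end{proof}

\section{Zeta Values: Global Case}

Let $X$ and $Y$ be effective motives over $\FF_q$. The Frobenius endomorphism of
$X_0$ is central in the semisimple algebra $\End(X_0)$, and so its minimum
polynomial has simple roots. The same is true of $Y_0$, and so Theorem
\ref{local} applies to $(X_l,Y_l)$ for all $l$. By (\ref{hyp}b), the
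characteristic polynomials of $\pi$ on $X_l$ and $Y_l$ have rational coefficients
and do not depend on $l$. Let $(a_i)_{1\leq i\leq r(X)}$ and
$(b_j)_{1\leq j\leq r(Y)}$ be their roots. The rational number $\prod a_i$ is a
unit at every $\ell\neq p$, and so equals $\pm q^{s(X)}$, where $s(X)$ is the sum
of the slopes of $X_p$. Put
\[
\zeta(X^{\vee}\otimes Y,s)=\prod_{i,j}\Bigl(1-\frac{b_j}{a_i}q^{-s}\Bigr),
\qquad\chi(X,Y)=s(X)\,r(Y).
\]
The number $R=R(X_l,Y_l)$ is rational, nonzero, and independent of $l$, and
\begin{equation}
q^{\chi(X,Y)}\,\zeta(X^{\vee}\otimes Y,s)\sim\pm R\cdot(1-q^{-s})^{\rho}
\quad\text{as }s\to0. \label{lead}
\end{equation}
These are the normalizations in the proof of MR, 10.1. The statement there has
the exponent $r(X)s(Y)$, which goes with the reciprocal eigenvalues $a_i/b_j$. The
choice does not affect (\ref{lead}), because
$R=\prod_{a_i\neq b_j}(a_i-b_j)\prod_{a_i=b_j}a_i$ is symmetric in $X$ and $Y$ up
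to sign.

\subsection*{The formula for extensions}

Let $D(X,Y)$ be the absolute value of the discriminant of the pairing
\begin{equation}
\Hom(X,Y)\times\Hom(Y,X)\to\Z,\qquad(u,v)\mapsto\tr(uv). \label{trace}
\end{equation}
(The values are rational and integral at every $l$.) Let $\delta(X,Y)$ be the
order of the cokernel of
\[
v\mapsto Fv\colon\ \Hom(Y,X')/\tors\to\Hom(Y,X)/\tors.
\]

\begin{theorem}\label{global}
Let $X$ and $Y$ be effective motives over $\FF_q$. The group $\Hom(X,Y)$ is
finitely generated, and its rank $\rho(X,Y)$ is $\rho$. The pairing
\emph{(\ref{trace})} is nondegenerate modulo torsion, the groups $\Ext^1(X,Y)$ and
$\Ext^2(X,Y)_{\cotors}$ are finite, and formula \emph{(\ref{main})} holds.
\end{theorem}

\begin{proof}
Write $E^i_l=E^i(X_l,Y_l)$. The group $\Ext^i(X,Y)\otimes\Q_l$ is zero for $i>0$
(\ref{basic}c), and for $i=0$ it maps isomorphically onto $(E^0_l)_{\Q}$
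(\ref{hyp}c, \ref{basic}a). Theorem \ref{mv} therefore gives
$\Hom(X,Y)\otimes\Z_l\cong E^0_l$ and an exact sequence
\[
0\to\Ext^1(X,Y)(l)\to E^1_l\to(E^1_l)_{\Q}\to\Ext^2(X,Y)(l)\to E^2_l\to0 .
\]
As $E^2_l$ is finite and the image of $(E^1_l)_{\Q}$ is divisible,
\begin{equation}
\Ext^1(X,Y)\cong\bigoplus_l(E^1_l)_{\tors},\qquad
\Ext^2(X,Y)_{\cotors}\cong\bigoplus_lE^2_l. \label{sum}
\end{equation}

By Theorem \ref{local}, $\Hom(X,Y)$ has rank $\rho$ and (\ref{trace}) is
nondegenerate over $\Q$. Pairing with $\rho$ independent elements of $\Hom(Y,X)$
embeds $\Hom(X,Y)/\tors$ in $\Z^{\rho}$, and so $\Hom(X,Y)$ is finitely generated
(\ref{basic}a). This applies to all pairs of motives. Hence $\delta=\delta(X,Y)$
is finite, and the pairing $\tr(uFv)$ on $\Hom(X,Y)\times\Hom(Y,X')$ has
discriminant $\pm D\delta$, where $D=D(X,Y)$. Tensored with $\Z_l$, it is the
pairing in (\ref{local}b). On combining the two parts of Theorem \ref{local} with
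(\ref{zdet}), we find that
\[
\frac{[\Hom(X,Y)(l)]\cdot[E^2_l]}{[(E^1_l)_{\tors}]}\cdot|D\delta|_l=|R|_l .
\]
Each factor other than $[(E^1_l)_{\tors}]$ is $1$ for almost all $l$, and so this
one is also. The groups (\ref{sum}) are therefore finite. Now multiply over all
$l$, and apply the product formula and (\ref{lead}).
\end{proof}

\subsection*{The factor $\delta(X,Y)$}

The following example does not depend on Theorem \ref{global}.

\begin{example}\label{counter}
Let $q=p$, and let $X=Y=\LL$ be the Lefschetz motive, so that $\LL_l$ is $\Z_l$
with $F=p$ for every $l$. Then $\Hom(X,Y)=\Z$, $D(X,Y)=1$, $\chi(X,Y)=1$, and
$\zeta(X^{\vee}\otimes Y,s)=1-p^{-s}$. If $Z$ is an extension of $\LL$ by $\LL$,
then $Z$ is torsion-free and $Z_0\approx\Q^2\otimes\LL_0$. Every
$\hat{\Z}$-lattice in $\hat{\Z}\otimes\Q^2$ comes from a lattice in $\Q^2$. Hence
the extension is obtained by tensoring $\LL$ with an extension of the group $\Z$
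by $\Z$, and it splits. Thus $\Ext^1(X,Y)=0$. Without $\delta$, formula
(\ref{main}) would say that
\[
p\cdot[\Ext^2(X,Y)_{\cotors}]=1,
\]
which is impossible. In fact $F\colon\LL'\to\LL$ is isomorphic to multiplication
by $p$, and so $\delta(X,Y)=p$.

The last step of the proof of MR, 10.1, identifies two maps, both called
$\varepsilon$. In this example, the one built from the maps $f_l$ has a cokernel
of order $p$, while the one built from the trace pairing is bijective.
\end{example}

\begin{proposition}\label{delta}
The number $\delta(X,Y)$ is a power of $p$.

\emph{(a)} If $\rho=0$, $s(X)=0$, or $s(Y)=0$, then $\delta(X,Y)=1$.

\emph{(b)} If $X$ is torsion-free, then $\delta(X,Y)$ is the order of the image
of $\Hom(Y,X)$ in $\Hom(Y_p,X_p/FX_p)$.

\emph{(c)} If $s(X)>0$, then $\delta(X,X)>1$.
\end{proposition}

\begin{proof}
We saw that the $\Hom$s of motives, tensored with $\Z_l$, are those in $\cR_l$.
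The first assertion follows, because $F\colon X'_{\ell}\to X_{\ell}$ is bijective.

(a) The case $\rho=0$ is clear. By Fitting's lemma, an $F$-crystal whose slopes
are zero is the direct sum of a finite one and one on which $F$ is bijective.
Finite summands do not affect $\delta$, and so we may suppose that $F$ is
bijective on $X_p$ or on $Y_p$. Then any $v\colon Y_p\to X_p$ equals
$F\circ(F^{-1}v)$ or $F\circ(vF^{-1})$ respectively.

(b) Here $\Hom(Y,X)$ is torsion-free, and $F\colon X'\to X$ is a monomorphism with
cokernel $X_p/FX_p$.

(c) If $\delta(X,X)=1$, then the identity map of $X$ is $Fv$ modulo torsion for
some $v$. Thus $F$ is surjective on $X_p/\tors$, and $s(X)=0$.
\end{proof}

\subsection*{The formula for Weil extensions}

For Weil motives $X$ and $Y$ and a morphism $u\colon\bar X\to\bar Y$, let
$e(u)\in\Ext^1(X,Y)_0$ be the class of $\bar Y\oplus\bar X$ with $\gamma$ acting
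as $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)\circ(\gamma\oplus\gamma)$.
The map $e$ is additive and natural in $Y$, and its image consists of the
extensions that split over $\FF$. Conjugation by
$\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ shows that
$e(\gamma u)=e(u)$. Thus $e$ is the usual map
$H^1(\Gamma_0,\Hom(\bar X,\bar Y))\to\Ext^1(X,Y)_0$. For motives over $\FF_q$, its
restriction
\[
f\colon\Hom(X,Y)\to\Ext^1(X,Y)_0
\]
is, up to sign, the map $f$ of MR, 10.5.

\begin{theorem}\label{weil}
Let $X$ and $Y$ be effective motives over $\FF_q$. Then $z(f)$ is defined, the
group $\Ext^i(X,Y)_0$ is finite for $i=2$ and zero for $i>2$, and
\[
q^{\chi(X,Y)}\,\zeta(X^{\vee}\otimes Y,s)\sim
\pm\frac{(1-q^{-s})^{\rho(X,Y)}}{z(f)\cdot[\Ext^2(X,Y)_0]}\quad\text{as }s\to0 .
\]
\end{theorem}

\begin{proof}
\textsc{The realization of $f(u)$ is $-f_l(u)$.}
For $l\neq p$, the operator $F=\gamma^{-1}$ on the extension is
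$(n,m)\mapsto(Fn-uFm,Fm)$, and $\theta=1$. For $l=p$, choose $c\in\bar W$ with
$\sigma c-c=\theta$, so that $\sigma^ac-c=1$. The vectors fixed by $\gamma$ are
then the $(n-c\,um,m)$ with $n\in Y_p$ and $m\in X_p$. In the coordinates $(n,m)$,
the operator $F$ is $(n,m)\mapsto(Fn-\theta uFm,Fm)$. In both cases the class is
$-\partial(\theta uF)$ (\ref{complex}).

\smallskip\noindent\textsc{The rational Exts.}
For arbitrary Weil motives, the cokernel of $e$ is torsion, because the $\Ext^1$s
over $\FF$ are torsion (\ref{basic}c). It follows from this and the lifting
property (\ref{basic}c) that $\Ext^1(X,-)_0\otimes\Q$ carries epimorphisms to
surjections. Every class in $\Ext^2(X,Y)_0$ is the boundary of a class in
$\Ext^1(X,Z/Y)_0$ for some $Z\supset Y$, and is therefore torsion. By taking
Yoneda products, we see that $\Ext^i(X,Y)_0$ is torsion for all $i\geq2$.

When $X$ and $Y$ come from $\FF_q$, each $u\colon\bar X\to\bar Y$ is fixed by some
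$\gamma^n$, and then $n\,e(u)=f(u+\gamma u+\cdots+\gamma^{n-1}u)$. Hence the first
of the maps
\[
\Hom(X,Y)\otimes\Q_l\xrightarrow{f}\Ext^1(X,Y)_0\otimes\Q_l\to(E^1_l)_{\Q}
\]
is surjective. Their composite is bijective by (\ref{hyp}c) and (\ref{local}a),
and so the second is bijective. We have now shown that
$\Ext^i(X,Y)_0\otimes\Q_l\to(E^i_l)_{\Q}$ is bijective for all $i$.

\smallskip\noindent\textsc{Conclusion.}
Theorem \ref{mv} now gives $\Ext^i(X,Y)_0\otimes\Z_l\cong E^i_l$ for all $i$ and
$l$. Therefore $\Ext^i(X,Y)_0=0$ for $i>2$, and $\Ker f$, $\Coker f$, and
$\Ext^2(X,Y)_0$ are torsion groups with $l$-primary parts $\Ker f_l$,
$\Coker f_l$, and $E^2_l$. For almost all $l$, the modules $X_l$ and $Y_l$ are
torsion-free and $|R|_l=1$. For these $l$, the groups $\Ker f_l$ and $E^2_l$
vanish, and by (\ref{local}a) so does $\Coker f_l$. The three groups are thus
finite, and
\[
z(f)\cdot[\Ext^2(X,Y)_0]=\prod_lz(f_l)\cdot[E^2_l]=\prod_l|R|_l=|R|^{-1}.
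\]
Together with (\ref{lead}), this proves the theorem.
\end{proof}

\begin{remark}
Tensoring $Y$ (resp.\ $X$) with $\LL^{\otimes n}$ replaces $s$ by $s-n$ (resp.\
$s+n$) in $\zeta(X^{\vee}\otimes Y,s)$. Theorems \ref{global} and \ref{weil}
therefore give the leading term at every integer.
\end{remark}

\section*{References}
\footnotesize
\setlength{\parskip}{3pt}

Bloch, S., and Kato, K., $L$-functions and Tamagawa numbers of motives. The
Grothendieck Festschrift, Vol.~I, 333--400, Progr. Math. 86, Birkh\"auser, Boston,
1990.

Hyslop, L., Special values without semi-simplicity via $K$-theory. Preprint, 2024,
arXiv:2404.18367.

Kato, K., Syntomic complexes of $F$-crystals and Tamagawa number conjecture in
characteristic $p$ (with an appendix by A.~Ogus). Preprint, 2019,
arXiv:1909.13181.

Lang, S., Algebraic groups over finite fields. Amer. J. Math. 78 (1956), 555--563.

Liu, L.-Y., Wang, S.-Q., and Wu, Q.-S., Twisted Calabi--Yau property of Ore
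extensions. J. Noncommut. Geom. 8 (2014), 587--609.

McConnell, J. C., and Robson, J. C., Noncommutative Noetherian rings. Wiley,
Chichester, 1987.

Milne, J. S., Extensions of abelian varieties defined over a finite field. Invent.
Math. 5 (1968), 63--84.

Milne, J. S., and Ramachandran, N., Integral motives and special values of zeta
functions. J. Amer. Math. Soc. 17 (2004), 499--555; arXiv:math/0204065.

Milne, J. S., and Ramachandran, N., The $p$-cohomology of algebraic varieties and
special values of zeta functions. 2013, arXiv:1310.4469.

Mondal, S., Zeta function of $F$-gauges and special values. Preprint, 2025,
arXiv:2501.05027.

Tate, J., On the conjectures of Birch and Swinnerton-Dyer and a geometric analog.
S\'eminaire Bourbaki 1965/66, Expos\'e 306, 1966.

Verdier, J.-L., Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes.
Ast\'erisque 239, 1996.

Zhang, Y., The stacky approach to de Rham--Witt cohomology. Preprint, 2026,
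arXiv:2610.28149.

\end{document}
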